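\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\keywords}[1]{\par\noindent\textbf{Keywords:} #1}
\newcommand{\msc}[1]{\par\noindent\textbf{MSC Classification:} #1}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA*}{Theorem A}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\p{{\mathbb P}}
\def\e{{\mathbb E}}
\def\z{{\mathbb Z}}
\def\F{{\mathcal F}}

\title{A Short Proof of the Limsup Law for Once-Visited Sites\\ of One-Dimensional Simple Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $g_1(n)$ count the sites that a simple random walk on $\z$ has visited exactly once in its first $n$ steps. Feng and Hao (2025), sharpening a theorem of Major (1988), showed that
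\begin{equation*}
\limsup_{n\to\infty}\frac{g_1(n)}{\log^2 n}=\frac1{16}\qquad a.s.
\end{equation*}
We give a short, elementary and self-contained proof. The once-visited sites are read as ancestors in a random forest, and the constant comes from a one-step recursion for the tail of the height of a tree.
\end{abstract}

\keywords{Simple random walk, Local time, Rarely visited site, Random forest.}

\msc{60F15, 60J55}

\section{Introduction}

Consider a simple symmetric random walk $(S_n)_{n\ge0}$ on $\z$ with $S_0=0$, and put
\begin{equation*}
\xi(x,n):=\#\{0\le j\le n: S_j=x\},\qquad g_1(n):=\#\{x\in\z:\xi(x,n)=1\}.
\end{equation*}
At a fixed time there are few once-visited sites: by a result of Newman \cite{Ne84}, $\e\,g_1(n)=2$ for every $n\ge1$. Erd\H{o}s and R\'ev\'esz asked how large $g_1(n)$ can be at exceptional times, and Major found the order of growth.

\begin{thmA*}[\cite{Ma88}]
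Almost surely, $\limsup_{n\to\infty}g_1(n)/\log^2 n$ equals a deterministic constant in $(0,\infty)$.
\end{thmA*}

Feng and Hao \cite{FH25b} identified the constant as $1/16$. The purpose of this paper is to give a simpler proof of their theorem. The argument yields the growth of the running maximum of $g_1$ at no extra cost, so we include it in the statement.

\begin{thm}\label{main}
Almost surely,
\begin{equation*}
\limsup_{n\to\infty}\frac{g_1(n)}{\log^2 n}=\lim_{n\to\infty}\frac{\max_{k\le n}g_1(k)}{\log^2 n}=\frac1{16}.
\end{equation*}
\end{thm}

Among related results, Hu, Peng, Song and Tan \cite{HPST23} proved the analogue of Theorem~A for edges crossed exactly once and asked for the value of the constant; Remark~\ref{edges} shows that it is $1/8$. For the minimal local time on the range see \cite{FH25a}, and for the most visited sites see the survey \cite{ST00}.

The proof in \cite{FH25b} cuts the path into independent excursions and estimates the probability that an excursion contains many once-visited sites at some moment. Following Major, it first computes binomial moments of logarithmic order, for a walk conditioned to stay positive, and turns them into a large deviation estimate. This estimate is then fed into two separate multiscale bootstrap arguments, one for each bound.

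Our strategy avoids these steps. Call $x\ge0$ an ancestor of $y>x$ if $x$ has been visited only once when the walk first reaches $y$. This turns the nonnegative integers into a forest, and large values of $g_1$ correspond to deep vertices. Let $q_m$ be the probability that the tree of $0$ has height at least $m$. Applying the first two Bonferroni inequalities to the children of $0$, we find
\begin{equation*}
1-\frac{q_{m+1}}{q_m}\sim\frac{2}{\log(1/q_m)},\qquad\text{and hence}\qquad \log(1/q_m)\sim2\sqrt m .
\end{equation*}
So depth $m$ first occurs near the site $e^{2\sqrt m}$, which the walk reaches near time $e^{4\sqrt m}$. This is the source of the constant $1/16$.

Several ingredients have precedents. The factorization of probabilities at once-visited sites underlies the moment computations of \cite{Ma88,FH25b}. The asymptotics of $q_m$ is a reformulation of \cite[Proposition~3.3]{FH25b}, and Lemma~\ref{compare} plays the role of \cite[Lemma~3.2]{FH25b}. The proof of Lemma~\ref{roots} is the last-exit argument that Dvoretzky and Erd\H{o}s \cite{DE51} used for the planar walk. The recursion for $q_m$ is modelled on the classical treatment of the survival probability of a critical branching process; see Nagaev and Wachtel \cite{NW07} for the slowly varying case, which is the closest to ours. No result from these papers is used in the proofs.

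Section~\ref{se:2} constructs the forest. Section~\ref{se:3} deduces Theorem~\ref{main} from the estimate on $q_m$, and Section~\ref{se:4} proves that estimate.

\section{Preliminaries}\label{se:2}

We write $a_n\sim b_n$ when $a_n/b_n\to1$. Let $\F_n:=\sigma(S_0,\dots,S_n)$ and $T_x:=\inf\{n\ge0:S_n=x\}$. All the $T_x$ are almost surely finite, and it is classical that
\begin{equation}\label{hitting}
\log T_x\sim2\log x\quad\text{as }x\to\infty,\qquad a.s.
\end{equation}
Indeed, $\p(T_x\le n)\le n/x^2$ by Kolmogorov's inequality, and $\p(T_x>n)=\p(-x\le S_n<x)\le 2x/\sqrt n$ by reflection. Apply the Borel--Cantelli lemma with $x=2^j$ and $n=\lceil x^{2\mp\epsilon}\rceil$, and use that $T_x$ increases in $x\ge0$.

For integers $0\le x<y$, write $x\prec y$ if $\xi(x,T_y)=1$. Equivalently,
\begin{equation*}
x\prec y\quad\Longleftrightarrow\quad S_n>x\ \text{ for all }\ T_x<n\le T_y .
\end{equation*}
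This relation has three properties. The first is immediate from the definition, the second is the strong Markov property at $T_x$, and the third is the gambler's ruin formula after a first step to $1$.
\begin{itemize}
\item[(P1)] Let $x<y<z$. If $x\prec z$, then $x\prec y$. If $x\prec y$ and $y\prec z$, then $x\prec z$.
\item[(P2)] The restriction of $\prec$ to $[0,x]$ is $\F_{T_x}$-measurable. Its restriction to $[x,\infty)$, shifted by $-x$, is independent of $\F_{T_x}$ and has the same law as $\prec$.
\item[(P3)] $u_k:=\p(0\prec k)=\frac1{2k}$ for $k\ge1$.
\end{itemize}

If $x\prec y$, we call $x$ an \emph{ancestor} of $y$ and $y$ a \emph{descendant} of $x$. By (P1), $\prec$ is transitive and the ancestors of any site form a chain, so $\prec$ is the ancestry relation of a forest on $\{0,1,2,\dots\}$. A \emph{root} is a site with no ancestor, and the \emph{parent} of any other site is its largest ancestor. Whether $x$ is the parent of $y$ depends only on the restriction of $\prec$ to $[x,y]$. Property (P1) also shows that
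\begin{equation}\label{finished}
\text{if $x<y$ and $x\not\prec y$, then every descendant of $x$ is smaller than $y$.}
\end{equation}

Define the \emph{depth} and the \emph{height} of a site by
\begin{equation*}
D(y):=\#\{x:x\prec y\},\qquad h(x):=\sup\{m\ge0:\text{there is a chain }x=x_0\prec x_1\prec\dots\prec x_m\}.
\end{equation*}
By (P2), $h(x)$ is independent of $\F_{T_x}$ and distributed as $h(0)$. Set
\begin{equation*}
q_m:=\p(h(0)\ge m),\qquad p_m:=\p(h(0)=m)=q_m-q_{m+1}.
\end{equation*}
The event $\{h(0)\ge m\}$ occurs if the first $m$ steps are upward, and it implies $0\prec m$. Hence
\begin{equation}\label{trivial}
2^{-m}\le q_m\le u_m\qquad(m\ge1).
\end{equation}
Finally, let
\begin{equation*}
\tau_m:=\inf\{y\ge0:D(y)\ge m\},\qquad \nu_m:=\inf\{n\ge0:g_1(n)\ge m\}.
\end{equation*}
Thus $\tau_m\le y$ exactly when $[0,y]$ contains a chain $x_0\prec\dots\prec x_m$. In particular $\tau_m\ge m$.

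\section{Proof of Theorem \ref{main}}\label{se:3}

The proof rests on two lemmas and a proposition. The first lemma passes from the walk to the forest. Let $\tau_m'$ be defined as $\tau_m$, but for the reflected walk $-S$.

\begin{lemma}\label{compare}
For $m\ge2$,
\begin{equation*}
\min\big\{T_{\tau_{m-2}},\,T_{-\tau'_{m-2}}\big\}\le\nu_m\le T_{\tau_m}.
\end{equation*}
\end{lemma}

\begin{proof}
The upper bound holds because $g_1(T_y)\ge D(y)$. For the lower bound, suppose that $g_1(n)\ge m$ and, by symmetry, that $S_n\ge0$. Let $y:=\max_{k\le n}S_k$. Every negative site above $\min_{k\le n}S_k$ has been visited both before and after the minimum was first attained. A site $x\in[0,y)$ with $\xi(x,n)=1$ satisfies $\xi(x,T_y)=1$, that is, $x\prec y$. So every once-visited site other than the maximum and the minimum is an ancestor of $y$. Therefore $D(y)\ge m-2$, and $n\ge T_y\ge T_{\tau_{m-2}}$.
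\end{proof}

The second lemma controls $\tau_m$ by the law of a single height.

\begin{lemma}\label{waiting}
For $m\ge1$ and $N>0$,
\begin{equation*}
\p(\tau_m\le N)\le Nq_m\qquad\text{and}\qquad p_m\,\e\,\tau_m\le1 .
\end{equation*}
\end{lemma}

\begin{proof}
If $\tau_m\le N$, then $h(x)\ge m$ for some $x\in[0,N-1]$, and the first inequality is a union bound.

For the second, we claim that the events $E_x:=\{\tau_m>x,\ h(x)=m\}$, $x\ge0$, are disjoint. Suppose that $x<y$ and $h(x)=h(y)=m$. Then $x\not\prec y$, since otherwise $h(x)\ge m+1$. By \eqref{finished}, a chain $x=x_0\prec\dots\prec x_m$ lies below $y$, so $\tau_m<y$ and $E_y$ fails. This proves the claim. As $\{\tau_m>x\}\in\F_{T_x}$ is independent of $h(x)$,
\begin{equation*}
1\ge\sum_{x\ge0}\p(E_x)=p_m\sum_{x\ge0}\p(\tau_m>x)=p_m\,\e\,\tau_m.\qedhere
\end{equation*}
\end{proof}

\begin{proposition}\label{height}
As $m\to\infty$, we have $\log q_m\sim-2\sqrt m$ and $\log p_m\sim-2\sqrt m$.
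\end{proposition}

This is proved in Section~\ref{se:4}.

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{height}]
Fix $\epsilon>0$. By Lemma~\ref{waiting}, Markov's inequality and Proposition~\ref{height},
\begin{equation*}
\p\big(\tau_m\le e^{(2-\epsilon)\sqrt m}\big)+\p\big(\tau_m\ge e^{(2+\epsilon)\sqrt m}\big)\le e^{-(\epsilon+o(1))\sqrt m},
\end{equation*}
which is summable in $m$. Hence $\log\tau_m\sim2\sqrt m$ almost surely, and \eqref{hitting} gives $\log T_{\tau_m}\sim4\sqrt m$. The same holds for the reflected walk, so by Lemma~\ref{compare},
\begin{equation*}
\log\nu_m\sim4\sqrt m\qquad a.s.
\end{equation*}
For $\nu_m\le n<\nu_{m+1}$ we have $\max_{k\le n}g_1(k)=m$ and $\log^2n\sim16m$. Thus $\max_{k\le n}g_1(k)/\log^2n\to1/16$. Since $g_1(n)\le\max_{k\le n}g_1(k)$, with equality at the times $n=\nu_m$, the limsup of $g_1(n)/\log^2 n$ is also $1/16$.
\end{proof}

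\section{Proof of Proposition \ref{height}}\label{se:4}

After an estimate on the roots of the forest in Section~\ref{se:4.1}, we bound $q_{m+1}$ in terms of $q_m$ from below in Section~\ref{se:4.2} and from above in Section~\ref{se:4.3}.

\subsection{Technical Estimates}\label{se:4.1}

Let $f_k:=\p(0\text{ is the parent of }k)$ and $r_n:=\p(n\text{ is a root})$.

\begin{lemma}\label{roots}
We have $r_n=1-\sum_{k=1}^nf_k$, and $r_n\sim2/\log n$ as $n\to\infty$.
\end{lemma}

\begin{proof}
By (P2), the site $n-k$ is the parent of $n$ with probability $f_k$. Summing over $1\le k\le n$ gives the identity, which shows in particular that $r_n$ is nonincreasing.

Exactly one site among $n$ and its ancestors is a root. By (P2), the events $\{n-k\text{ is a root}\}$ and $\{n-k\prec n\}$ are independent. So, with $u_0:=1$,
\begin{equation}\label{renewal}
\sum_{k=0}^nu_k\,r_{n-k}=1.
\end{equation}
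Put $U_n:=\sum_{k=0}^nu_k\sim\frac12\log n$. By monotonicity, \eqref{renewal} gives $r_nU_n\le1$, so $r_n\to0$. Now use \eqref{renewal} with $2n$ in place of $n$, and split the sum at $k=n$:
\begin{equation*}
1\le r_nU_n+u_n\sum_{j=0}^{n-1}r_j=r_nU_n+o(1).
\end{equation*}
Hence $r_nU_n\to1$.
\end{proof}

Fix integers $m,K\ge1$, and let
\begin{equation*}
B_k:=\{0\text{ is the parent of }k,\ h(k)\ge m\},\qquad k\ge1.
\end{equation*}
By (P2), $\p(B_k)=f_kq_m$. A site has height at least $m+1$ exactly when one of its children has height at least $m$. Together with Lemma~\ref{roots}, this gives
\begin{equation}\label{children}
q_{m+1}=\p\Big(\bigcup_{k\ge1}B_k\Big),\qquad\sum_{k=1}^K\p(B_k)=(1-r_K)\,q_m .
\end{equation}

\subsection{The Lower Bound}\label{se:4.2}

\begin{lemma}\label{lower}
For all $m,K\ge1$, we have $q_{m+1}\ge(1-r_K)\,q_m-Kq_m^2$.
\end{lemma}

\begin{proof}
Let $1\le j<k$. On $B_j\cap B_k$ the site $0$ is the largest ancestor of $k$, so $j\not\prec k$. By \eqref{finished}, the event $B_j\cap\{j\not\prec k\}$ is determined by the restriction of $\prec$ to $[0,k]$, and is therefore independent of $h(k)$. It follows that
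\begin{equation*}
\p(B_j\cap B_k)\le\p\big(B_j\cap\{j\not\prec k\}\big)\,q_m\le f_jq_m^2 .
\end{equation*}
Since $\sum_jf_j\le1$, Bonferroni's inequality and \eqref{children} yield
\begin{equation*}
q_{m+1}\ge\sum_{k=1}^K\p(B_k)-\sum_{1\le j<k\le K}\p(B_j\cap B_k)\ge(1-r_K)\,q_m-Kq_m^2.\qedhere
\end{equation*}
\end{proof}

\subsection{The Upper Bound}\label{se:4.3}

\begin{lemma}\label{upper}
For all $m,K\ge1$, we have $q_{m+1}\le(1-r_K)\,q_m+u_K$.
\end{lemma}

\begin{proof}
By (P1), $\bigcup_{k>K}B_k\subset\{0\prec K\}$. Now apply a union bound in \eqref{children}.
\end{proof}

It remains to choose $K$ in the two bounds.

\begin{proof}[Proof of Proposition \ref{height}]
Let $\ell_m:=\log(1/q_m)$, which is finite and tends to infinity by \eqref{trivial}. Lemmas~\ref{upper} and~\ref{lower} say that, for every $K\ge1$,
\begin{equation*}
r_K-\frac{u_K}{q_m}\le\frac{p_m}{q_m}\le r_K+Kq_m .
\end{equation*}
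For large $m$, take $K=\lceil\ell_m^2e^{\ell_m}\rceil$ on the left and $K=\lfloor\ell_m^{-2}e^{\ell_m}\rfloor$ on the right. In both cases the error term is at most $\ell_m^{-2}$, and $\log K\sim\ell_m$, so that $r_K\sim2/\ell_m$ by Lemma~\ref{roots}. Therefore
\begin{equation}\label{ratio}
\frac{p_m}{q_m}\sim\frac2{\ell_m}.
\end{equation}
Consequently $\ell_{m+1}-\ell_m=-\log(1-p_m/q_m)\sim2/\ell_m$, and so $\ell_{m+1}^2-\ell_m^2\to4$. Summing over $m$ gives $\ell_m\sim2\sqrt m$. By \eqref{ratio}, also $\log p_m=-\ell_m-\log\ell_m+O(1)\sim-2\sqrt m$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}\label{edges}
Let $\alpha(n)$ be the number of edges crossed exactly once by time $n$. Redefine $x\prec y$ to mean that $S_n\ge x$ for all $T_x\le n\le T_y$. For $x\ge1$, this says that the edge $\{x-1,x\}$ has been crossed once at time $T_y$. Properties (P1) and (P2) are unchanged, and (P3) becomes $u_k=1/(k+1)$. Lemma~\ref{compare} holds for $\alpha$ in place of $g_1$. Indeed, $\alpha(T_y)\ge D(y)$; and if $S_n\ge0$, every edge to the left of $0$ has been crossed an even number of times, so $\alpha(n)\le D(\max_{k\le n}S_k)+1$. The rest of the proof applies as written, now with $U_n\sim\log n$. It gives $r_n\sim1/\log n$, then $\ell_m\sim\sqrt{2m}$, and then $\log\nu_m\sim2\sqrt{2m}$. Hence
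\begin{equation*}
\limsup_{n\to\infty}\frac{\alpha(n)}{\log^2n}=\frac18\qquad a.s.,
\end{equation*}
which answers the questions in \cite[Remark~1.4]{HPST23}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{DE51}
A.~Dvoretzky and P.~Erd\H{o}s.
Some problems on random walk in space.
In \emph{Proc. Second Berkeley Symp. Math. Statist. Probab.}, 353--367. University of California Press, 1951.

\bibitem{FH25a}
C.~Feng and C.~Hao.
Exact limsup growth of rarely visited sites for one-dimensional simple random walk.
arXiv:2509.19809, 2025.

\bibitem{FH25b}
C.~Feng and C.~Hao.
The exact limsup constant for once-visited sites of one-dimensional simple random walk.
arXiv:2511.21602, 2025.

\bibitem{HPST23}
Z.-C.~Hu, X.~Peng, R.~Song and Y.~Tan.
The asymptotic behavior of rarely visited edges of the simple random walk.
arXiv:2310.16657, 2023.

\bibitem{Ma88}
P.~Major.
On the set visited once by a random walk.
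\emph{Probab. Theory Related Fields} 77 (1988), 117--128.

\bibitem{NW07}
S.~V.~Nagaev and V.~Wachtel.
The critical Galton--Watson process without further power moments.
\emph{J. Appl. Probab.} 44 (2007), 753--769.

\bibitem{Ne84}
D.~J.~Newman.
In a random walk the number of ``unique experiences'' is two on the average.
\emph{SIAM Rev.} 26 (1984), 573--574.

\bibitem{ST00}
Z.~Shi and B.~T\'oth.
Favourite sites of simple random walk.
\emph{Period. Math. Hungar.} 41 (2000), 237--249.

\end{thebibliography}

\end{document}
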